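\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{On the non-existence of unitriangular basic sets\\ for two alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brunat, Gramain and Jacon showed that the principal $3$-blocks of the
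alternating groups of degrees $18$ and $19$ have no unitriangular basic set.
Their proof rests on two computer calculations. We give a short proof by
hand. It treats both groups by applying the modular branching rules to the
partitions obtained from a single $3$-core by adding nodes of residue $0$.
\end{abstract}

\section{Introduction}

The simple modules of a finite group in characteristic $p$ can be labeled by
ordinary characters whenever the decomposition matrix has a triangular shape.
To make this precise, write $\widehat\psi$ for the restriction of a character
$\psi$ to the $p$-regular elements.

\begin{Def}
Let $\mathfrak b$ be a union of $p$-blocks of a finite group. Characters
$\psi_1,\dots,\psi_m\in\Irr(\mathfrak b)$ form a \emph{unitriangular
$p$-basic set} of $\mathfrak b$ if the irreducible Brauer characters of
$\mathfrak b$ can be numbered $\varphi_1,\dots,\varphi_m$ so that
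\begin{equation}\label{eq:def}
\widehat\psi_j\in\varphi_j+\sum_{l<j}\N\varphi_l\qquad(1\leq j\leq m).
\end{equation}
\end{Def}

The definition in \cite{BGJ}, which uses a total order on all the ordinary
characters, is equivalent: one lists the basic set in decreasing order, and
conversely one places all other characters below it.

Every block of a symmetric group $\sym_n$ has such a set \cite{JK}. For the
alternating groups $\alt_n$ and odd $p$, Brunat and Gramain \cite{BG}
constructed basic sets in the weaker sense that the square submatrix is
invertible over $\Z$. Unitriangular ones exist for blocks of odd weight
\cite{BGJ} and of weight $2$ \cite{Be}. In general, however, they do not.

\begin{Th}[Brunat--Gramain--Jacon {\cite[\S3.2]{BGJ}}]\label{thm:main}
Neither the principal $3$-block of $\alt_{18}$ nor that of $\alt_{19}$ has a
unitriangular $3$-basic set.
\end{Th}

The proof in \cite{BGJ} reduces each case to a $3\times3$ submatrix of the
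decomposition matrix of $\sym_n$. For $n=18$, this submatrix is obtained by
computer. For $n=19$, one of its columns is read off from a vector of the Fock
space, which is expanded by computer and recognized as a canonical basis
element by inspecting all its coefficients.

Our aim is to prove Theorem~\ref{thm:main} without these calculations. We keep
the reduction, but we do not determine either submatrix. A few non-vanishing
statements and a parity argument suffice. They come from the observation that
four of the six partitions involved are obtained from the $3$-core
$(6,4,2^2,1^2)$ by adding $0$-nodes. Beyond classical facts, we use only
Kleshchev's branching rules. We need no table of decomposition numbers, no
canonical bases and no Mullineux algorithm, and the longest calculation is the
table of eight steps in Lemma~\ref{lem:L}. The values computed in \cite{BGJ}
suggested which multiplicities to examine, but are not used in the proof.

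The paper is organized as follows. Section~\ref{sec:index} gives the reduction,
for any subgroup of index two. In Section~\ref{sec:branching}, we state the
branching rules and derive three lemmas on symmetric groups in
characteristic $3$. Section~\ref{sec:alt} deduces the theorem.

\section{Subgroups of index two}\label{sec:index}

Let $p$ be odd, and let $H$ be a subgroup of index $2$ of a finite group $G$.
Let $\varepsilon$ be the linear character of $G$ with kernel $H$, and $\sigma$
the automorphism of $H$ given by an element of $G\setminus H$. An ordinary or
Brauer character of $G$ is called \emph{stable} if it is fixed by
multiplication by $\varepsilon$. By Clifford theory, a stable irreducible
character restricts to a sum of two distinct $\sigma$-conjugate irreducible
characters, and is induced from either of them. The other irreducible
characters restrict irreducibly.

Let $\mathcal T$ be the set of stable $\chi\in\Irr(G)$ whose two constituents
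on $H$ differ on some $p$-regular element. Let $\mathfrak b$ be a
$\sigma$-invariant union of $p$-blocks of $H$, and $\mathfrak B$ the union of
the blocks of $G$ covering it. The following criterion is
\cite[Proposition~17]{BGJ}. We give a condensed form of its proof; compare
also \cite[Proposition~3.4]{FS}.

\begin{Prop}\label{prop:criterion}
Suppose that $\mathfrak b$ has a unitriangular $p$-basic set. Then the stable
irreducible Brauer characters of $\mathfrak B$ can be numbered
$\vartheta_1,\dots,\vartheta_s$, and distinct
$\chi_1,\dots,\chi_s\in\mathcal T$ can be chosen, so that the matrix of
decomposition numbers $(d_{\chi_a,\vartheta_b})$ is lower unitriangular.
\end{Prop}

\begin{proof}
In the notation of \eqref{eq:def}, let $\varphi_{j(a)}$ be the earlier of the
two constituents of $\Res^G_H\vartheta_a$, and choose the numbering so that
$j(1)<\dots<j(s)$. Then $\widehat\psi_{j(a)}$ contains $\varphi_{j(a)}$ once
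and does not contain ${}^\sigma\varphi_{j(a)}$. It is therefore not
$\sigma$-invariant, so $\chi_a=\Ind_H^G\psi_{j(a)}$ lies in $\mathcal T$.
Finally, $d_{\chi_a,\vartheta_b}$ is the sum of the multiplicities of
$\varphi_{j(b)}$ and ${}^\sigma\varphi_{j(b)}$ in $\widehat\psi_{j(a)}$. This
is $1$ for $b=a$ and $0$ for $b>a$.
\end{proof}

\begin{Rem}
Taking the first member of each orbit also gives the descent theorem
\cite[Theorem~12]{BGJ} (compare \cite[Theorem~2.5]{De}), which we shall not
need. Suppose that $\mathfrak B$ has a unitriangular basic set
$\chi_1,\dots,\chi_t$ permuted by $\varepsilon$, and that the associated
bijection $\chi_j\mapsto\vartheta_j$ onto $\IBr_p(\mathfrak B)$ commutes with
$\varepsilon$. Retain only the least index in each $\varepsilon$-orbit. For
each retained $j$, the character $\Res^G_H\widehat\chi_j$ equals
$\Res^G_H\vartheta_j$ plus terms belonging to smaller retained indices. If
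$\chi_j$ is not stable, then $\chi_j$ and $\vartheta_j$ restrict irreducibly.
Otherwise they restrict to $\psi^++\psi^-$ and $\varphi^++\varphi^-$, and we
may assume that $\varphi^+$ occurs once in $\widehat\psi^+$ and not in
$\widehat\psi^-$. Applying $\sigma$ shows that this $2\times2$ diagonal block
is the identity. Hence the constituents of the $\Res^G_H\chi_j$ form a
unitriangular basic set of $\mathfrak b$.
\end{Rem}

\section{Branching rules for the symmetric groups}\label{sec:branching}

\subsection{Setting}

From now on, $k$ is an algebraically closed field of characteristic $p=3$. We
calculate in the groups $R_n=\Z\IBr_3(\sym_n)$, and use the same letter for a
$k\sym_n$-module and its Brauer character. For a partition $\lambda$, put
$[\lambda]=\widehat\chi_\lambda$. The coefficient of a simple module $D$ in
$\xi\in R_n$ is written $(\xi:D)$, and $D$ \emph{occurs} in $\xi$ if it is
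non-zero. We set $\xi'=\operatorname{sgn}\otimes\,\xi$, so that
$[\lambda]'=[\lambda']$. A node $(a,b)$ is an \emph{$i$-node} if
$b-a\equiv i\pmod 3$.

If $\lambda$ is a $3$-core, then $[\lambda]$ is simple and projective. If
$\lambda$ is a hook of size prime to $3$, then $[\lambda]$ is simple, by a
theorem of Peel \cite[Theorem~24.1]{Ja}. We also use the following facts about
$i$-restriction and $i$-induction, for $i\in\Z/3\Z$. See
\cite[Chapters~8, 9 and~11]{Kl}, in particular Theorems~11.2.7, 11.2.8
and~11.2.10.

\begin{itemize}
\item[(B1)] The functors $e_i$ and $f_i$ are exact, biadjoint summands of
restriction and induction. There are exact functors $e_i^{(r)}$ with
$e_i^r\cong(e_i^{(r)})^{\oplus r!}$. The character $e_i^{(r)}[\lambda]$ is the
sum of the $[\mu]$ obtained by deleting $r$ removable $i$-nodes from
$\lambda$, and $f_i[\lambda]$ is the sum of those obtained by adding one
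$i$-node. On characters, we have $(e_i\xi)'=e_{-i}\xi'$ and
$e_i^2e_j+e_je_i^2=2e_ie_je_i$ for $i\neq j$.

\item[(B2)] For $D$ simple, put $h_i(D)=\max\{r\mid e_i^rD\neq0\}$. If
$0\leq r\leq h_i(D)$, then the head and socle of $e_i^{(r)}D$ are isomorphic
to the same simple module $E$, and $h_i(E)=h_i(D)-r$. The triple $(E,i,r)$
determines $D$. If $r=h_i(D)$, then $e_i^{(r)}D\cong E$.

\item[(B3)] If $D$ is simple and $f_iD\neq0$, then
$\End(f_iD)\cong k[y]/(y^m)$ for some $m\geq1$.
\end{itemize}

We write $\xi\xrightarrow{e_i^{(r)}}\eta$ to mean that $e_i^{(r)}\xi=\eta$
\emph{and} $e_i\eta=0$. For example, deleting all the removable $i$-nodes of a
partition gives such an arrow. The next lemma is the standard method of
extremal characters \cite{BK}, stated for virtual characters. Fayers \cite{Fa}
applies this method to self-conjugate Specht modules, using in particular the
symmetric removal of nodes that appears in Lemma~\ref{lem:M} below.

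\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item If $\xi\in R_n$ and $e_i^{r+1}\xi=0$, then $h_i(D)\leq r$ for every $D$
occurring in $\xi$. Moreover,
\[
e_i^{(r)}\xi=\sum_{h_i(D)=r}(\xi:D)\,e_i^{(r)}D,
\]
where the modules $e_i^{(r)}D$ are simple and pairwise non-isomorphic.
\item If a sequence of arrows leads from $\xi$ to a simple module $E$, then
there is a unique simple module $D$ from which the same sequence leads to $E$.
It satisfies $(\xi:D)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\xi\neq0$. Let $s$ be the largest value of $h_i(D)$ for $D$
occurring in $\xi$. By (B2), the formula and the assertion following it hold
with any $t\geq s$ in place of $r$. Taking $t=s$ gives $e_i^{(s)}\xi\neq0$, so
$s\leq r$. This proves part~1. Part~2 follows by applying part~1 to each
arrow, beginning with the last.
\end{proof}

Since $e_0$ commutes with $\xi\mapsto\xi'$, uniqueness shows that, for simple
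modules $D$ and $E$,
\begin{equation}\label{eq:stable}
\text{if }D\xrightarrow{e_0^{(r)}}E\text{ and $E$ is stable, then $D$ is stable.}
\end{equation}

\subsection{A family of partitions}

The partition $\kappa=(6,4,2^2,1^2)$ is a self-conjugate $3$-core with no
removable $0$-node. Its addable nodes
\[
(1,7),\quad(2,5),\quad(3,3),\quad(5,2),\quad(7,1)
\]
all have residue $0$. Number them $1,\dots,5$ in this order. For
$S\subseteq\{1,\dots,5\}$, let $x_S=[\lambda]$, where $\lambda$ is obtained by
adding the nodes in $S$ to $\kappa$. We abbreviate $x_{\{1,5\}}$ to $x_{15}$,
and so on. Then
\[
e_0x_S=\sum_{s\in S}x_{S\setminus\{s\}},\qquad
f_0x_S=\sum_{s\notin S}x_{S\cup\{s\}},\qquad
x_S'=x_{\{6-s\,\mid\,s\in S\}}.
\]
Let $K_0=x_\emptyset$. By Lemma~\ref{lem:ext} and \eqref{eq:stable}, for each
$r\leq5$ there is a stable simple module $K_r$ with
\[
K_r\xrightarrow{e_0^{(r)}}K_0\qquad\text{and}\qquad
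(x_S:K_r)=1\ \text{ whenever }|S|=r.
\]
We shall compare this family with the stable simple module $L=[9,1^8]$ and
with the character $\alpha=[9,2,1^7]$. Note that $\alpha\xrightarrow{e_0}L$.

\begin{lemma}\label{lem:L}
The module $L$ occurs in $x_2$.
\end{lemma}

\begin{proof}
In each column of the following table, the operator on the left gives an arrow
from the previous row.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
          & [6,5,2^2,1^2]-[6^2,2,1^3] & [9,1^8]\\
e_2       & [5^2,2^2,1^2]-[6^2,1^4]   & [8,1^8]\\
e_1^{(2)} & [5^2,2,1^2]-[6,5,1^3]     & [7,1^7]\\
e_2       & [5^2,2,1]-[6,5,1^2]       & [7,1^6]\\
e_0^{(2)} & [5,4,2]-[6,4,1]           & [6,1^5]\\
e_1       & [4^2,2]-[6,4]             & [6,1^4]\\
e_2^{(2)} & [4,3,1]-[5,3]             & [5,1^3]\\
e_1       & [4,2,1]-[5,2]             & [4,1^3]\\
e_0^{(2)} & [3,1^2]                   & [3,1^2]
\end{array}
\]
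At the third step, $[5^2,1^3]$ cancels, and $e_2$ sends both remaining terms
to $[5^2,1^2]$. At the seventh, $[4,3]$ cancels, and $e_1$ sends both
remaining terms to $[4,2]$. At the last, $[5,2]$ is killed. In all other cases
we delete every removable node of the given residue.

Since $[3,1^2]$ and $L$ are simple, Lemma~\ref{lem:ext} shows that $L$ has
coefficient $1$ in $x_2-[6^2,2,1^3]$. Hence $(x_2:L)\geq1$.
\end{proof}

Now define
\[
u=e_0^{(3)}e_1e_2^{(2)}e_1.
\]
By the relations in (B1), both $e_1e_2^2e_1$ and $e_2e_1^2e_2$ act on
characters as $2e_1e_2e_1e_2-e_1^2e_2^2$. Therefore
\begin{equation}\label{eq:u}
u\xi=e_0^{(3)}e_2e_1^{(2)}e_2\,\xi\qquad\text{and}\qquad u(\xi')=(u\xi)'.
\end{equation}

\begin{lemma}\label{lem:M}
The operator $u$ sends $\alpha$ and $x_{15}$ to $[6,1^5]$, and kills $x_{12}$,
$x_{14}$, $x_{24}$, $x_{25}$ and $x_{45}$. There is a stable simple module $M$
with $h_0(M)=0$ which occurs once in each of $\alpha$ and $x_{15}$, and in none
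of the other five characters.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\alpha=[9,2,1^7]&\xrightarrow{e_1}[9,2,1^6]\xrightarrow{e_2^{(2)}}[8,2,1^5]
 \xrightarrow{e_1}[7,2,1^5]\xrightarrow{e_0^{(3)}}[6,1^5],\\
x_{15}=[7,4,2^2,1^3]&\xrightarrow{e_1}[7,4,2,1^4]\xrightarrow{e_2^{(2)}}[7,3,1^5]
 \xrightarrow{e_1}[7,2,1^5]\xrightarrow{e_0^{(3)}}[6,1^5].
\end{align*}
As $[6,1^5]$ is simple, Lemma~\ref{lem:ext} gives a simple module $M$ with
$uM=[6,1^5]$ which occurs once in both $\alpha$ and $x_{15}$. It is the only
composition factor of $\alpha$ not killed by $u$, so it is stable by
\eqref{eq:u}.

Next, $e_2$ kills $x_{12}=[7,5,2^2,1^2]$, while $e_2^{(2)}$ kills
$e_1x_{14}=[7,4,2^3]$ and $e_1x_{24}=[6,5,2^3]$. By \eqref{eq:u}, the operator
$u$ kills $x_{12}$, $x_{14}$, $x_{24}$ and the conjugates $x_{45}$, $x_{25}$.
So $M$ occurs in none of them. In particular, $M$ occurs in
$x_{15}+x_{24}-x_{12}-x_{45}$. This element is killed by $e_0$, so $h_0(M)=0$
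by Lemma~\ref{lem:ext}.
\end{proof}

The last lemma uses the known filtration of $f_iD$ by the images of its
endomorphisms; see for example \cite{Mo}.

\begin{lemma}\label{lem:ineq}
We have $(e_0^{(3)}K_4:L)\geq3\,(e_0K_2:L)$.
\end{lemma}

\begin{proof}
The module $P=f_0K_0$ is projective. It is indecomposable by (B3), and maps
onto $K_1$ by adjunction. It is thus the projective cover, and also the
injective hull, of $K_1$. Its character $x_1+\dots+x_5$ contains $K_1$ five
times, so $\End(P)=k[y]/(y^5)$. By projectivity,
\[
(y^jP:K_1)=\dim\Hom(P,y^jP)=\dim y^j\End(P)=5-j\qquad(0\leq j\leq5).
\]

For $1\leq r\leq5$, put $V_r=e_0^{(r-1)}K_r$. Since $e_0V_r=rK_0$,
Lemma~\ref{lem:ext} shows that $K_1$ is the only composition factor of $V_r$
with $h_0=1$, and that it occurs $r$ times. By (B2), $V_r$ has head and socle
$K_1$. Hence it is both a quotient and a submodule of $P$, and so it is
isomorphic to the image of an endomorphism of $P$. Counting copies of $K_1$
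gives $V_r\cong y^{5-r}P$.

Let $m_j=(y^jP/y^{j+1}P:L)$. As $y$ maps each of these quotients onto the
next, we have $m_1\geq m_2\geq m_3$. Also $m_4=0$, because $y^4P\cong K_1$ and
$h_0(K_1)\neq h_0(L)$. Therefore
\[
(V_4:L)=m_1+m_2+m_3\geq3m_3=3\,(V_2:L).\qedhere
\]
\end{proof}

\section{Consequences for the alternating groups}\label{sec:alt}

We apply Proposition~\ref{prop:criterion} to $G=\sym_n$, $H=\alt_n$ and the
principal $3$-block $\mathfrak b$. If $\lambda=\lambda'$, the two constituents
of $\chi_\lambda$ on $\alt_n$ differ exactly on the permutations whose cycle
lengths are the diagonal hook lengths of $\lambda$ \cite[Theorem~2.5.13]{JK}.
Thus $\mathcal T$ corresponds to the partitions of $n$ into distinct odd parts
prime to $3$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
n&\text{diagonal hook lengths}&\widehat\chi\text{ for }\chi\in\mathcal T\\ \hline
18&(17,1),\ (13,5),\ (11,7)&\alpha,\ x_{15},\ x_{24}\\
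19&(19),\ (13,5,1),\ (11,7,1)&[10,1^9],\ x_{135},\ x_{234}
\end{array}
\]
The corresponding self-conjugate partitions have $3$-core $\emptyset$ for
$n=18$ and $(1)$ for $n=19$, so these characters lie in the principal block of
$\sym_n$.

In each case we shall find three distinct stable simple modules in this block.
If $\mathfrak b$ had a unitriangular basic set,
Proposition~\ref{prop:criterion} would then hold with $s=3$. The matrix of
their multiplicities in the three members of $\mathcal T$ would become
unitriangular after permuting rows and columns. We show that this is
impossible.

\subsection{The group $\alt_{18}$}

Since $\alpha\xrightarrow{e_0}L$, Lemma~\ref{lem:ext} and \eqref{eq:stable}
give a stable composition factor $J$ of $\alpha$ with $J\xrightarrow{e_0}L$.
We claim that $J$ also occurs in $x_{15}+x_{24}$. Put
\[
a=(x_1+x_2+x_4+x_5:L)\qquad\text{and}\qquad c=(e_0K_2:L).
\]
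By Lemma~\ref{lem:L}, $a>0$. The module $K_4$ occurs in $x_{1245}$, and
$e_0^{(3)}x_{1245}=x_1+x_2+x_4+x_5$, so Lemma~\ref{lem:ineq} gives $a\geq3c$.
Now $x_{15}+x_{24}-2K_2$ is killed by $e_0^2$, and $J\not\cong K_2$. By
Lemma~\ref{lem:ext},
\[
(x_{15}+x_{24}:J)=\bigl(e_0(x_{15}+x_{24}-2K_2):L\bigr)=a-2c\geq a/3>0,
\]
as claimed.

The stable simple modules $M$, $J$ and $K_2$ are distinct, since $h_0$ takes
the values $0$, $1$ and $2$ on them. Each occurs in at least two of $\alpha$,
$x_{15}$ and $x_{24}$. But a unitriangular matrix has a column with just one
non-zero entry. This proves Theorem~\ref{thm:main} for $\alt_{18}$.

\subsection{The group $\alt_{19}$}

The formula for $e_0x_S$ gives two arrows
\begin{align*}
x_{135}+x_{234}-x_{123}-x_{345}&\xrightarrow{e_0}x_{15}+x_{24}-x_{12}-x_{45},\\
x_{135}+x_{234}-x_{134}-x_{235}&\xrightarrow{e_0}x_{15}+x_{24}-x_{14}-x_{25}.
\end{align*}
By Lemma~\ref{lem:M}, $M$ has coefficient $1$ in both right-hand sides. By
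Lemma~\ref{lem:ext} and \eqref{eq:stable}, there is a stable simple module $N$
with $N\xrightarrow{e_0}M$ which has coefficient $1$ in both left-hand sides.
Write $d_S=(x_S:N)$. As $x_{345}=x_{123}'$ and $x_{134}=x_{235}'$, we obtain
\begin{equation}\label{eq:rel}
d_{135}+d_{234}=1+2d_{123}=1+2d_{235}.
\end{equation}

Next, $\alpha$ is a term of $f_0L$. By Lemma~\ref{lem:L}, the module $M$
therefore occurs in $f_0x_2=x_{12}+x_{23}+x_{24}+x_{25}$, and by
Lemma~\ref{lem:M} it must occur in $x_{23}$. By adjunction $N$ is a quotient
of $f_0M$, so it occurs in $f_0x_{23}$. That is,
\begin{equation}\label{eq:pos}
d_{123}+d_{234}+d_{235}\geq1.
\end{equation}

The stable simple modules $N$, $Q=[10,1^9]$ and $K_3$ are distinct, since
$h_0$ takes the values $1$, $2$ and $3$ on them. Their multiplicities are
\[
\begin{array}{c|ccc}
&Q&K_3&N\\ \hline
Q&1&0&0\\
x_{135}&*&1&d_{135}\\
x_{234}&*&1&d_{234}
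\end{array}
\]
Suppose that permuting rows and columns makes this matrix unitriangular. The
only non-zero entry of the first row must move to the diagonal, so the lower
right $2\times2$ submatrix has the same property. Hence
$\{d_{135},d_{234}\}=\{0,1\}$. Now \eqref{eq:rel} gives $d_{123}=d_{235}=0$,
and \eqref{eq:pos} forces $d_{234}=1$ and $d_{135}=0$.

By Proposition~\ref{prop:criterion}, the block has no stable simple modules
other than these three. So every stable composition factor of $x_{135}$ is
$K_3$ or $Q$. Both are killed by $ue_0$: the module $K_3$ occurs in $x_{124}$
and $ue_0x_{124}=u(x_{12}+x_{14}+x_{24})=0$, while $ue_0Q=0$ because no hook
has three removable nodes. The other composition factors of $x_{135}$ come in
pairs $D$, $D'$. It follows from \eqref{eq:u} that the stable module $[6,1^5]$
has even multiplicity in $ue_0x_{135}$. However,
\[
ue_0x_{135}=ux_{15}+ux_{13}+ux_{35}=[6,1^5]+ux_{13}+(ux_{13})',
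\]
so this multiplicity is odd. This contradiction completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
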